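# A Short Proof of the Exponential Succinctness Gap between Three-Variable Logic and the Calculus of Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uezato and Nakamura recently showed that translating three-variable first-order logic (FO³) into the calculus of relations (CoR) can require exponentially many compositions, even for circuits and over finite structures. We give a one-page proof of their theorem, for the same formulas and with the same bound. Their proof removes a color at one vertex of an edge-colored complete graph and tracks the resulting irregularity through the circuit. We remove the color from the whole graph. The remaining colors then compose exactly as before, and the presence of at most two colors settles each composition gate. We also reduce the domain size needed for the bound, which answers a question of theirs.

## 1 Introduction

Tarski's calculus of relations defines exactly the binary queries of FO³ [Tar41, TG87]. A CoR term converts into FO³ with linear growth, whereas the standard conversion of a formula $\varphi$ into CoR has size $2^{O(|\varphi|)}$ [Nak22]. This size matters for algorithms, since the conversion reduces FO³ model checking to Boolean matrix multiplication [NU26]. Uezato and Nakamura [UN26] proved that the exponential growth is necessary. **We derive their theorem from one multiplication table and one induction over the gates.**

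### 1.1 Main results

**The hard family.** For $k\ge1$, the query of [UN26] is the following formula of size $O(k)$ over binary relation symbols $P_1,\dots,P_k,Q_1,\dots,Q_k$:

$$
G_k(x,y):=\exists z\,\bigwedge_{i=1}^k\Bigl[\bigl(P_i(x,y)\land Q_i(x,z)\bigr)\lor\bigl(Q_i(x,y)\land P_i(x,z)\bigr)\Bigr].
$$

Expanding its body into disjunctive normal form yields a CoR term with $2^k$ compositions. Write $g_;(C)$ for the number of composition gates in a circuit $C$ (see §2).

**Theorem 1.1** (Exponential lower bounds [UN26, Theorem 1.1]; §3.3). *Let $k\ge1$. If a CoR circuit $C$ agrees with $G_k$ on all finite structures, then $g_;(C)\ge2^{k-1}$. In particular, every CoR circuit or term equivalent to $G_k$ has at least $2^{k-1}$ compositions.*

**Domain size.** Uezato and Nakamura extend the bound to circuits designed for a single domain size $n\ge ck4^k$, and ask whether this threshold has the optimal order [UN26, Proposition 1.2 and the discussion following it]. It does not.

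**Proposition 1.2** (Domain size; §4.1). *Let $k\ge1$ and $n\ge48\cdot4^k$. If a CoR circuit $C$ agrees with $G_k$ on all $n$-element structures, then $g_;(C)\ge2^{k-1}$.*

### 1.2 The earlier fold-counting argument

The only previous proof we know is that of [UN26, §3]. It colors the edges of a complete graph by subsets of $\{1,\dots,k\}$, so that any two vertices are joined by at least two paths with each ordered pair of colors. On this graph, every gate computes a union of color classes, possibly with the diagonal. A *fold* then recolors the edges of one color at a chosen vertex, the *hub*.

**What locality costs.** After a fold, the hub differs from all other vertices, and gate values need no longer be unions of color classes. The proof therefore assigns each gate a *predicted* value and determines when a composition *notices* the fold by departing from it. This requires treating five kinds of pairs: edges and loops away from the hub, and the hub's row, column and loop. The second path is needed to route around the hub.

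### 1.3 Technical overview

On an edge of color $\lambda^c$, the complement of $\lambda$, the query $G_k$ looks for an adjacent edge of color $\lambda$. To make it fail, we may as well remove $\lambda$ everywhere. We therefore use one graph for each set $J$ of available colors. Two available colors have the same product in all these graphs, so no vertex is exceptional.

A composition gate expands into products of colors, and one of these products contains all the others. Reserving its two colors makes the gate independent of the rest of $J$. With fewer than $2^{k-1}$ compositions, some color $\lambda$ is never reserved, and the circuit cannot tell whether it is present.

This removes the hub, the second path, the predictions and the five-case comparison.

### 1.4 Further results

The same induction recovers four other bounds of [UN26], the last one on smaller domains. Equivalence below is required only on finite structures.

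**Corollary 1.3** (§4.2). *Let $k\ge1$.*

1. *If a CoR equation $T=S$ is equivalent to $\forall x\,\forall y\,(x=y\lor G_k(x,y))$, then any circuit computing both $T$ and $S$ has at least $2^{k-1}$ compositions.*
2. *Every two-variable formula equivalent to $G_k$ has at least $2^k$ quantifiers.*
3. *If a circuit $C$ equivalent to $G_k$ also has $g_*(C)$ reflexive–transitive closure gates, then $2g_;(C)+g_*(C)\ge2^k$.*
4. *Let $n\ge48\cdot4^k$. Suppose a random circuit $C$, drawn independently of the input, computes $G_k$ with error probability at most $\varepsilon<1/2$ at each pair of each $n$-element structure. Then $\mathbb E[g_;(C)]\ge(1-2\varepsilon)2^{k-1}$.*

We do not revisit the other results of [UN26], such as those on fixed vocabularies and matrix query languages.

### 1.5 Related work

**Lower bounds.** Nakamura [Nak22] proved an exponential lower bound when complement is restricted to input relations and the identity. From [UN26] we take the query, the encoding of colors by input relations, the use of table (1) below, and the test on complementary colors. Their count of two colors per composition, including the special role of a color shared by both operands, also underlies ours [UN26, Lemmas 3.5 and 7.1]. The new step is to vary the palette of the whole graph, which lets a single induction describe the circuit on both sides of each test.

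**The ingredients.** Lemma 3.1 is a construction of Jipsen, Maddux and Tuza [JMT95], in the tradition of Lyndon's geometric relation algebras [Lyn61]. A two-path version appears in [UN26, Appendix A]. Retaining one witness per existential operator is a standard device, familiar from Ladner's small models for the modal logic S5 [Lad77].

### 1.6 Organization

Section 2 fixes notation. Section 3 contains the whole proof of Theorem 1.1 and relies on no cited result. Section 4 proves Proposition 1.2 and Corollary 1.3.

## 2 Preliminaries

A *CoR circuit* is a finite directed acyclic graph whose gates compute binary relations on the domain $V$ of the input structure. Its sources are input relations and the constants $\mathbf 0=\varnothing$, $\mathbf 1=V^2$ and $\mathbf{id}=\{(u,u):u\in V\}$. Its other gates apply union, intersection, complement $\overline X$, converse $X^\smile$, or composition

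$$
X;Y=\{(u,v):(u,z)\in X\text{ and }(z,v)\in Y\text{ for some }z\in V\}.
$$

One gate is designated as the output. A *term* is a circuit without sharing. Composition distributes over union and has unit $\mathbf{id}$.

Fix $k\ge1$. A *color* is a subset of $\{1,\dots,k\}$, and $\Lambda$ is the set of all $2^k$ colors. A *palette* is a nonempty set $J\subseteq\Lambda$. In an edge-colored complete graph, $e_\mu$ denotes the symmetric relation formed by the edges of color $\mu$. It is empty if $\mu$ is not used.

## 3 The main exponential lower bound

### 3.1 The palette structures

**Lemma 3.1** (The multiplication table). *For every palette $J$, there is a finite complete graph with edges colored from $J$ such that every color of $J$ occurs at every vertex and, for all $\mu,\nu\in J$,*

$$
e_\mu;e_\nu=\begin{cases}\mathbf 1&\text{if }\mu=\nu,\\ \overline{\mathbf{id}}&\text{if }\mu\ne\nu.\end{cases}\tag{1}
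$$

*Proof.* The vertices are the points of the plane $\mathbb F_q^2$, where $q=2^{k+2}$. Lines in this plane have $q+1\ge3|J|$ directions. Color the directions from $J$, using each color at least three times, and give each edge the color of its direction. Every color of $J$ then occurs at every vertex.

Let $u\ne v$ and $\mu,\nu\in J$. Choose a direction $s$ of color $\mu$ and a direction $t$ of color $\nu$ so that $s$, $t$ and the direction of $uv$ are all different. The line through $u$ in direction $s$ meets the line through $v$ in direction $t$ at a point other than $u$ and $v$. Thus $(u,v)\in e_\mu;e_\nu$.

A loop $(u,u)$ lies in $e_\mu;e_\nu$ exactly when some edge at $u$ has both color $\mu$ and color $\nu$, that is, when $\mu=\nu$. ∎

Fix one such graph for each $J$, and make it an input structure $\mathcal M_J$ by setting

$$
P_i=\bigcup_{\mu\ni i}e_\mu,\qquad Q_i=\bigcup_{\mu\not\ni i}e_\mu .\tag{2}
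$$

### 3.2 Each composition reserves at most two colors

A *color union* is a formal union, possibly empty, of some of the symbols $\mathbf{id}$ and $e_\mu$ $(\mu\in\Lambda)$. The same color union can be evaluated on every $\mathcal M_J$.

**Lemma 3.2** (Reserved colors). *For every circuit $C$, there are a set $W$ of at most $2g_;(C)$ colors and a color union $U_g$ for each gate $g$ such that $g$ computes $U_g$ on $\mathcal M_J$ for every palette $J\supseteq W$.*

*Proof.* Start with $W=\varnothing$ and process the gates in topological order. Enlarging $W$ preserves the assertion for gates already processed.

On every $\mathcal M_J$, the relations $\mathbf{id}$ and $e_\mu$ are symmetric, pairwise disjoint, and cover all pairs. Hence Boolean operations act on color unions by acting on their sets of summands, and converse leaves them unchanged. The constants and the inputs (2) are color unions. None of this depends on $J$.

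At a composition gate, distribute the composition over the color unions of its two operands. A product with a factor $\mathbf{id}$ equals its other factor. If no other products occur, we are done. Otherwise the remaining products have the form $e_\mu;e_\nu$. **Choose one of them, with $\mu=\nu$ if possible, and add $\mu$ and $\nu$ to $W$.** For every palette $J\supseteq W$, table (1) applies to the chosen product.

- If $\mu=\nu$, it equals $\mathbf 1$.
- If $\mu\ne\nu$, it equals $\overline{\mathbf{id}}$. By our choice, every remaining product involves two different colors, so none contains a loop.

In both cases the chosen product contains all the remaining ones. We may therefore replace them by the color union $\mathbf 1$ or $\overline{\mathbf{id}}$, respectively, which gives $U_g$. ∎

### 3.3 The tests for $G_k$ and the main lower bound

*Proof of Theorem 1.1.* Let $C$ agree with $G_k$ on all finite structures. Take $W$ from Lemma 3.2, and let $U$ be the color union of the output gate. We show that $W=\Lambda$, which gives $2g_;(C)\ge2^k$.

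Suppose $\lambda\notin W$. The two palettes $J=\Lambda$ and $J=\Lambda\setminus\{\lambda\}$ both contain $W$. Both also contain the complementary color $\lambda^c\ne\lambda$. In each of the two structures $\mathcal M_J$, take an edge $(u,v)$ of color $\lambda^c$.

The circuit accepts this edge exactly when $e_{\lambda^c}$ is a summand of $U$. So it gives the same answer in both structures.

By (2), the body of $G_k(u,v)$ requires $P_i(u,z)$ for $i\in\lambda$ and $Q_i(u,z)$ for $i\notin\lambda$. In other words, $(u,z)$ must be an edge of color $\lambda$. Such a $z$ exists exactly when $\lambda\in J$. So $G_k$ gives different answers in the two structures, a contradiction. ∎

## 4 Further relational bounds

### 4.1 Domain size

*Proof of Proposition 1.2.* Each $\mathcal M_J$ has $q^2=16\cdot4^k$ vertices. Replace each vertex by a cluster of at least three vertices, so that there are $n$ in total. Pairs from different clusters inherit their color, and pairs within a cluster have no color. Define the inputs by (2) again.

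Let $d$ relate distinct vertices of the same cluster, and allow $d$ as one more summand in color unions. The relations $\mathbf{id}$, $d$ and $e_\mu$ are symmetric, pairwise disjoint, and cover all pairs. For every $J$ and every $\mu\in\Lambda$,

$$
d;d=\mathbf{id}\cup d,\qquad d;e_\mu=e_\mu;d=e_\mu .
$$

Thus products with a factor $d$ are color unions without reserving any color.

Table (1) now holds with $\overline{\mathbf{id}\cup d}$ in place of $\overline{\mathbf{id}}$, and every product of two different colors is contained in $\overline{\mathbf{id}\cup d}$. The proof of Lemma 3.2 therefore applies with this replacement. The proof in §3.3 applies unchanged, because no input relation holds within a cluster. ∎

### 4.2 Consequences

*Proof of Corollary 1.3.*

**Equations.** Suppose the circuit has fewer than $2^{k-1}$ compositions, and choose $\lambda\notin W$. By the evaluation of $G_k$ in §3.3, the sentence is true in $\mathcal M_\Lambda$ and false in $\mathcal M_{\Lambda\setminus\{\lambda\}}$. Every summand is nonempty in $\mathcal M_\Lambda$, so the truth of $T=S$ there forces the color unions of $T$ and $S$ to be identical. Then $T=S$ also holds in $\mathcal M_{\Lambda\setminus\{\lambda\}}$, a contradiction.

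**Two variables.** Translate the formula into a term that agrees with it on every $\mathcal M_J$, as follows.

- The atoms $R(x,y)$ and $R(y,x)$ become $R$ and $R^\smile$, and equalities become $\mathbf{id}$ or $\mathbf 1$.
- The atoms $R(x,x)$ and $R(y,y)$ become $\mathbf 0$, since the inputs have no loops.
- Connectives become Boolean operations, and $\forall$ is rewritten as $\neg\exists\neg$.
- The quantifiers $\exists y$ and $\exists x$ turn a term $X$ into $X;\mathbf 1$ and $\mathbf 1;X$, respectively.

There is one composition per quantifier. Since $\mathbf 1$ has every $e_\mu$ as a summand, any product chosen in Lemma 3.2 has $\mu=\nu$. Each quantifier thus reserves at most one color, while §3.3 gives $W=\Lambda$.

**Closure.** Extend Lemma 3.2 to a gate $X^*$. If the color union of $X$ has a summand $e_\mu$, reserve $\mu$. Then $X^*\supseteq e_\mu;e_\mu=\mathbf 1$. Otherwise $X^*=\mathbf{id}$. Hence $|W|\le2g_;(C)+g_*(C)$, and §3.3 again gives $W=\Lambda$.

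**Bounded error.** Use the structures of §4.1. For each $\lambda$, fix the two edges of §3.3 before drawing $C$. If $\lambda\notin W$, then $C$ errs on one of them, so $\Pr[\lambda\notin W]\le2\varepsilon$. Summing over $\lambda$ gives

$$
2\,\mathbb E[g_;(C)]\ \ge\ \mathbb E|W|\ \ge\ (1-2\varepsilon)2^k. \qquad ∎
$$

## References

[JMT95] P. Jipsen, R. D. Maddux and Z. Tuza. Small representations of the relation algebra $\mathcal E_{n+1}(1,2,3)$. *Algebra Universalis* 33 (1995), 136–139.

[Lad77] R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing* 6 (1977), 467–480.

[Lyn61] R. C. Lyndon. Relation algebras and projective geometries. *Michigan Mathematical Journal* 8 (1961), 21–28.

[Nak22] Y. Nakamura. Expressive power and succinctness of the positive calculus of binary relations. *Journal of Logical and Algebraic Methods in Programming* 127 (2022), 100760.

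[NU26] Y. Nakamura and Y. Uezato. A fine-grained dichotomy for bounded-variable query evaluation: the calculus of relations, a Boolean modal logic, and one-variable counting logic. arXiv:2610.04573, 2026.

[Tar41] A. Tarski. On the calculus of relations. *Journal of Symbolic Logic* 6 (1941), 73–89.

[TG87] A. Tarski and S. Givant. *A Formalization of Set Theory without Variables*. AMS Colloquium Publications 41, 1987.

[UN26] Y. Uezato and Y. Nakamura. An exponential succinctness gap between three-variable logic and the calculus of relations. arXiv:2609.26778, 2026.
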